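# Tensor-Product Kernel Regression Down to Interpolation: Exact Error Curves and Optimality of Random Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact error theory of kernel ridge regression in fixed dimension stops before the effective dimension reaches the sample size. We remove this restriction for $r$-fold tensor-product kernels with $r\ge2$. We treat both ordinary regression and moment estimation from functional data with a fixed number of observations per curve. The main result is a $1+o_{\mathbb P}(1)$ formula for the $L^2$ error along every vanishing sequence of regularization parameters, including $\lambda=0$. For standard kernels under uniform design, it is the formula predicted by Gaussian-feature heuristics. In particular, for eigenvalue decay $j^{-\beta}$, the error of interpolation tends to $\beta-1$ times the mean noise variance. The proof rests on a sampling inequality without logarithmic oversampling. This inequality also shows that independent random points are order-optimal for $L^2$ recovery in Sobolev spaces of mixed smoothness.

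## 1 Introduction

Kernel ridge regression (KRR) with a tensor-product kernel is a basic estimator of multivariate functions, including the covariance function of discretely observed curves (Cai and Yuan, 2010). Its learning curve describes the error as a function of the regularization parameter $\lambda$. Li, Gan, Shi and Lin (2024) determined this curve, with its constant, for nonparametric regression. Ding and Li (2026) did so for the moment functions of functional data.

Both results require the effective dimension to be much smaller than the sample size. The second also requires, for $r\ge2$, a diverging number of observations per curve. They therefore leave open how large the error becomes when the estimator is allowed to fit the data.

There is a well-known conjectural answer. Let $N$ be the sample size, $T$ the integral operator, $f^*$ the target and $\bar\sigma^2$ the noise variance. Put $\mathcal N_p(s)=\operatorname{Tr}[T^p(T+s)^{-p}]$. Replacing the eigenfunctions by independent Gaussian variables predicts the error

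$$
\frac{\|\kappa_*(T+\kappa_*)^{-1}f^*\|_2^2+\gamma_2\bar\sigma^2}{1-\gamma_2},
\qquad
\kappa_*=\lambda+\frac{\kappa_*\mathcal N_1(\kappa_*)}N,\quad \gamma_2=\frac{\mathcal N_2(\kappa_*)}N,
\tag{1}
$$

where $\kappa_*>0$. The eigenfunctions of a fixed kernel are far from Gaussian, and (1) is false for the Brownian kernel on an interval.

We show that (1) becomes exact as soon as that kernel is multiplied by a second copy of itself. More generally, we determine the whole curve for tensor-product kernels.

### 1.1 Problem Formulation

Let $\mathcal I$ be a compact metric space with a probability measure $\rho$ of full support. Fix $r\ge2$. Integrals and $L^p$ norms on $\mathcal I^r$ refer to $\rho^{\otimes r}$. We consider two models.

**Model R (regression).** We observe $N=n$ i.i.d. pairs $(x_i,y_i)$ with $x_i\sim\rho^{\otimes r}$ and $\mathbb E[y_i\mid x_i]=f^*(x_i)$.

**Model M (moments).** We observe $y_{ij}=X_i(t_{ij})+\varepsilon_{ij}$ for $i\le n$ and $j\le m$, where $m\ge r$ is fixed. The curves $X_i$, the locations $t_{ij}\sim\rho$ and the centered errors $\varepsilon_{ij}$ form independent i.i.d. families. The target is $f^*(t_1,\dots,t_r)=\mathbb E\prod_aX(t_a)$. Each choice $j_1<\dots<j_r$ gives a design point $(t_{ij_1},\dots,t_{ij_r})$ with response $\prod_ay_{ij_a}$.

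In both models the design consists of $n$ i.i.d. clusters of $b$ points, where $b=1$ or $b=\binom mr$, and $N=nb$. Let $\sigma^2(x)$ be the variance of a response at $x$, and put $\bar\sigma^2=\int\sigma^2$. We study

$$
\operatorname{MSE}=\mathbb E\big[\|\hat f_\lambda-f^*\|_2^2\,\big|\,\text{design}\big]=\operatorname{Bias}^2+\operatorname{Var}.
$$

### 1.2 Our Contributions

- We give a deterministic equivalent of the MSE for every sequence $0\le\lambda\to0$ (Theorem 1). The design may be nonuniform and the noise heteroscedastic.
- We prove (1) when the eigenfunctions are equidistributed, and obtain the interpolation error $(\beta-1)\bar\sigma^2$ (Corollary 3).
- We determine the noiseless error when the effective dimension is proportional to $N$, and the average-case error of noiseless interpolation (Theorem 2).
- We prove that $N$ independent points control a hyperbolic cross of dimension proportional to $N$ (Theorem 4). They are therefore order-optimal for recovery under mixed smoothness (Corollary 5).

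### 1.3 Related Work

**Learning curves.** Formula (1) was derived heuristically or for Gaussian design by Sollich (1999), Bordelon et al. (2020) and Cui et al. (2022). Mallinar et al. (2022) deduced from it the prediction $(\beta-1)\bar\sigma^2$. A location-dependent effective noise level, like the one used below, appears in the replica calculation of Malzahn and Opper (2001).

Cheng and Montanari (2024) and Misiakiewicz and Saeed (2024) proved (1) under concentration assumptions on the features. Those assumptions fail for Sobolev-type kernels in fixed dimension, whose leading eigenspaces contain highly localized functions. For low-dimensional data, Tomasini et al. (2022) exhibited failures of the prediction, and Li, Zhang and Lin (2024) proved lower bounds for interpolation. To our knowledge, (1) has not previously been proved at interpolation for a Sobolev-type kernel in fixed dimension.

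**Recovery from random points.** For mixed smoothness $\alpha>1/2$ in $r$ variables, Krieg and Ullrich (2021) and Ullrich (2020) obtained the worst-case error $N^{-\alpha}(\log N)^{\alpha r}$ from independent points. Dolbeault et al. (2023) reached the optimal order $N^{-\alpha}(\log N)^{\alpha(r-1)}$ with points selected through the solution of the Kadison–Singer problem. Sonnleitner and Ullrich (2023) survey the question of when independent points suffice. We know of no earlier proof that they suffice here.

**Techniques.** Adding samples while withdrawing a deterministic regularizer follows the martingale approach of Cheng and Montanari (2024). Lemma 8 is a bilinear form of Temlyakov's inequalities for hyperbolic crosses (see Dũng et al., 2018). Lemma 7 avoids the logarithm in the bound of Rudelson (1999). The usefulness of inner products of size about $1/\log N$ is familiar from the random paving theorem of Bourgain and Tzafriri (1991). Our proof applies the exponential weight method of Davies (1992) to the order of a Poisson chaos.

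## 2 Preliminaries

### 2.1 RKHS

Let $k$ be a continuous positive-definite kernel on $\mathcal I$, with RKHS $\mathcal H_k$ and Mercer eigenpairs $(\lambda_j,e_j)$. The first two assumptions are those of Ding and Li (2026).

**Assumption 1 (Eigenvalue decay).** $\lambda_j\asymp j^{-\beta}$ for some $\beta>1$.

**Assumption 2 (Regular RKHS).** $\sup_t\sum_{\lambda_j\ge s}e_j(t)^2\le C\,\#\{j:\lambda_j\ge s\}$ for all $s>0$.

The next assumption is used only near interpolation.

**Assumption 3 (Test functions).** $\mathcal I=[0,1]$, $\rho$ has a bounded density, and $\|f\|_{\mathcal H_k}\le C\|f\|_{H^{\beta/2}(\mathbb R)}$ for $f\in C_c^\infty(0,1)$.

All three hold for Matérn, Sobolev, periodic Sobolev and Brownian kernels when the design density is bounded above and below.

**Assumption 4 (Source and noise).** $f^*\in\operatorname{Ran}T^{s_0/2}$ for some $s_0\in(0,1]$, and $\sigma^2$ is bounded above and away from zero.

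In Model M, the noise condition holds if $\sup_t\mathbb EX(t)^{2r}<\infty$ and $0<\mathbb E\varepsilon_{ij}^2<\infty$.

### 2.2 The Estimator and the Effective Ridge

In Model R let $K=k^{\otimes r}$. In Model M let $K(x,x')=\frac1{r!}\sum_\pi k^{\otimes r}(x,\pi x')$, where $\pi$ permutes coordinates. The RKHS $\mathcal H$ of $K$ is $\mathcal H_k^{\otimes r}$ or its symmetric subspace. Write $K_x=K(x,\cdot)$, and let $T$ be the integral operator of $K$. With design $\mathcal T$ and Gram matrix $\mathbf K$, the estimator is

$$
\hat f_\lambda=K(\cdot,\mathcal T)(\mathbf K+N\lambda)^{-1}y .
$$

In Model M this is the estimator of Ding and Li, because their objective has a symmetric minimizer.

Let $\mathcal N_p(s;x)$ be the diagonal of the kernel of $T^p(T+s)^{-p}$. Under Assumptions 1 and 2, as $s\to0$,

$$
\sup_x\mathcal N_1(s;x)\lesssim\mathcal N_1(s)\asymp\mathcal N_2(s)\asymp s^{-1/\beta}\log^{r-1}(1/s).
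\tag{2}
$$

For $k^{\otimes r}$ and every $r\ge1$, this is proved in Ding and Li (2026, Appendix B). Symmetrization decreases $\mathcal N_p(s;x)$ and divides $\mathcal N_p(s)$ by at most $r!$. Put

$$
L=\log N,\qquad \lambda_c=(L^{r-1}/N)^\beta,\qquad \kappa_0=\max\{\lambda,c_0\lambda_c\},\qquad\gamma=\mathcal N_1(\kappa_0)/N ,
$$

where $c_0>0$ is any sufficiently small constant. Thus $\mathcal N_1(\lambda_c)\asymp N$ and $\gamma\lesssim1$.

The *effective ridge* is the smallest function $\kappa$ satisfying

$$
\kappa(x)=\max\Big\{\kappa_0,\ \lambda+\tfrac1N\langle K_x,\Omega^{-1}K_x\rangle\Big\},
\qquad
\Omega=I+\int\frac{K_x\otimes K_x}{\kappa(x)} .
\tag{3}
$$

The floor $\kappa_0$ is active on a set of measure $o(1)$ at most. The *amplification* $A$ is defined by

$$
A(x)=1+N\int h(x,x')^2\,\frac{\kappa(x')}{\kappa(x)}A(x')\,dx',
\qquad
h(x,x')=\frac{\langle K_x,\Omega^{-1}K_{x'}\rangle}{N\sqrt{\kappa(x)\kappa(x')}} .
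\tag{4}
$$

Lemma 9 shows that both are well defined. Finally, put $f_\kappa=\Omega^{-1}\int\kappa^{-1}f^*K_x$ and $g=f^*-f_\kappa$. For a constant $s$ in place of $\kappa$, we write $f_s$ and $g_s=s(T+s)^{-1}f^*$.

## 3 Main Results

### 3.1 Main Theorem

**Theorem 1.** *Consider Model R or M with $r\ge2$, and any sequence $0\le\lambda\to0$. Suppose Assumptions 1, 2 and 4 hold. Unless $\lambda\ge c_0\lambda_c$, suppose also Assumption 3. Then*

$$
\operatorname{Var}=(1+o_{\mathbb P}(1))\int(A-1)\sigma^2,
\qquad
\operatorname{MSE}=(1+o_{\mathbb P}(1))\Big\{\int Ag^2+\int(A-1)\sigma^2\Big\}.
$$

When $\lambda\lesssim\lambda_c$, the variance dominates this formula. The next result gives relative accuracy for the error that remains without noise. Let

$$
\hat K(x,x')=K(x,x')-K(x,\mathcal T)(\mathbf K+N\lambda)^{-1}K(\mathcal T,x').
$$

**Theorem 2 (Noiseless case).** *Consider Model R under the assumptions of Theorem 1 on the kernel and on $\lambda$.*

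1. *If $\lambda\ge c_0\lambda_c$ and $\|g_\lambda\|_4^4=o(N)\|g_\lambda\|_2^4$, then $\operatorname{Bias}^2=(1+o_{\mathbb P}(1))\int Ag^2$.*
2. *For every $0\le\lambda\to0$, we have $\int\hat K(x,x)=(1+o_{\mathbb P}(1))\,N\int(\kappa-\lambda)$.*

At $\lambda=0$, part 2 gives the average interpolation error for a centered random target with covariance $K$.

Write $\Lambda_{\mathbf j}=\prod_a\lambda_{j_a}$ and $e_{\mathbf j}=\bigotimes_ae_{j_a}$. By (2) and (17) below, the condition in part 1 holds for every power-law target $\langle f^*,e_{\mathbf j}\rangle^2\asymp\Lambda_{\mathbf j}^{s_0+1/\beta}$ with $s_0>1/(2\beta)$.

**Corollary 3 (Closed form).** *In Theorem 1, suppose also that $J^{-1}\sum_{j\le J}e_j^2\to1$ in $L^1(\rho)$. Then the MSE is $1+o_{\mathbb P}(1)$ times the expression (1).*

*Suppose moreover that $j^\beta\lambda_j$ converges. Let $\mathcal N_1(\kappa_N)=N$ and $\lambda/\kappa_N\to\tau\in[0,\infty)$. Then*

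$$
\operatorname{MSE}\xrightarrow{\ \mathbb P\ }\frac{(\beta-1)z}{\beta-(\beta-1)z}\,\bar\sigma^2,
\qquad\text{where } z\in(0,1] \text{ solves } \tau z^\beta=1-z .
$$

*In particular, the MSE of the minimum-norm interpolant tends to $(\beta-1)\bar\sigma^2$.*

The corollary applies to the Brownian kernel and to the standard periodic Sobolev kernels under uniform design. For the latter in Model R, $\kappa\equiv\kappa_*$ and $A\equiv1/(1-\gamma_2)$, so Theorem 2(1) is exactly (1) with zero noise.

### 3.2 The Sampling Inequality

Write $\|f\|_N^2=N^{-1}\sum_{x\in\mathcal T}f(x)^2$.

**Theorem 4.** *Consider either model with $r\ge2$, under Assumptions 1 and 2. For each $q>0$ there is $C$ such that, for large $N$, with probability at least $1-N^{-q}$,*

$$
\|f\|_2^2\le C\big(\|f\|_N^2+\lambda_c\|f\|_{\mathcal H}^2\big)\qquad\text{for all }f\in\mathcal H .
$$

The matrix Chernoff inequality gives this only with $L^\beta\lambda_c$ in place of $\lambda_c$. That loss excludes the whole range in which the effective dimension is proportional to $N$.

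## 4 Discussion

### 4.1 Consequences for Optimal Recovery

**Corollary 5.** *In Model R with $r\ge2$, suppose Assumptions 1 and 2 hold. Let $I_Nf$ be the minimum-norm interpolant of $f$ on the design. With probability at least $1-N^{-q}$,*

$$
\sup_{\|f\|_{\mathcal H}\le1}\|f-I_Nf\|_2\le C_q\,N^{-\beta/2}(\log N)^{(r-1)\beta/2}.
$$

*No method using $N$ linear measurements has a smaller order of worst-case error.*

*Proof.* The function $f-I_Nf$ vanishes on the design and has $\mathcal H$-norm at most one, so Theorem 4 applies. For the lower bound, any $N$ linear measurements vanish on a unit vector of $\mathcal H$ in the span of the first $N+1$ eigenfunctions. By (2), the $(N+1)$-st eigenvalue has order $\lambda_c$. ∎

With $\beta=2\alpha$, this covers the Sobolev spaces of mixed smoothness $\alpha>1/2$ on the cube and on the torus.

### 4.2 The Role of the Second Factor

The conclusions fail for $r=1$. With the Brownian kernel and uniform design, the interpolant is piecewise linear. Under independent noise of constant variance, its variance tends to $\bar\sigma^2\int_0^1\{t^2+(1-t)^2\}dt=\frac23\bar\sigma^2$, whereas (1) gives $\bar\sigma^2$. Theorem 4 also fails, because the largest gap in the design has order $\log N/N$.

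The difference comes from comparing (2) with Lemma 8. The effective dimension gains a factor $\log^{r-1}(1/s)$ under tensorization, while the fourth-moment constants gain nothing. For $r\ge2$, a prediction therefore depends weakly on many observations, even at interpolation.

## 5 Proofs

### 5.1 Proof Overview

Section 5.2 derives Theorem 4 from two lemmas in Appendices A and B. Section 5.3 replaces the population operator by the sample, one cluster at a time, and finds two quantities that are almost conserved. Sections 5.4 and 5.5 deduce the variance and the bias. Near interpolation we also need the bounds on $\mathbf K^{-1}$ from Appendix C. Corollary 3 is proved in Appendix D.

Passing to subsequences, we assume that we are in one of two cases. In the *ridge case*, $\lambda\ge c_0\lambda_c$. In the *interpolating case*, $\lambda<c_0\lambda_c$ and hence $\gamma\asymp1$. We also assume that either $\gamma\to0$ or $\gamma\asymp1$.

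### 5.2 Proof of the Sampling Inequality

It suffices to treat Model R, since in Model M we may keep one design point per curve. Let $s=D\lambda_c$ with $D$ a large constant, and put

$$
\mu=\tfrac n2\rho^{\otimes r},\qquad u(x)=(n/2)^{-1/2}(T+s)^{-1/2}K_x .
$$

Then $P=\int u\otimes u\,d\mu=T(T+s)^{-1}$. By (2), $\|u\|^2\le CD^{-1/\beta}$. By Lemma 8(b), condition (14) of Lemma 7 holds with

$$
\nu=Cs^{-1/\beta}/n=CD^{-1/\beta}L^{1-r}.
$$

Take $d=\lceil6(q+2)L\rceil$. Since $r\ge2$, Lemma 7 applies when $D$ is large. A Poisson sample of intensity $\mu$ can be realized as a subset of the design, outside an event of probability $e^{-cn}$. Hence, with probability at least $1-N^{-q}$,

$$
s+\frac2n\sum_{i\le n}K_{x_i}\otimes K_{x_i}\succeq\frac16(T+s).
$$

This proves Theorem 4. ∎

### 5.3 From the Population to the Sample

Put $w=\lambda/\kappa$. Call $(\kappa,A)$ an *approximate solution* if the following hold, with $\Omega$ and $h$ formed from $\kappa$:

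- $\lambda\le\kappa\asymp\kappa_0$ and $0\le A-1\lesssim\gamma$, uniformly in $x$;
- $w(x)+h(x,x)\to1$ in $L^2$;
- the two sides of the first equation in (4) differ by $o(\gamma)$ in $L^2$.

The pair from Section 2.2 qualifies by Lemma 9. This subsection and the next apply to any approximate solution. Define

$$
u(x)=\frac{\Omega^{-1/2}K_x}{\sqrt{N\kappa(x)}},\qquad P=N\!\int u\otimes u=I-\Omega^{-1},\qquad \nu=\frac{\kappa_0^{-1/\beta}}N\to0 .
$$

By (2) and Lemma 8(a),

$$
\|u(x)\|^2\lesssim\gamma,\qquad N\!\int\langle u,v\rangle^2\le\|v\|^2,\qquad N\!\int\langle u,v\rangle^4\lesssim\nu\|v\|^4 .
\tag{5}
$$

If $x,x'$ are distinct points of one cluster, some coordinate of $x$ does not occur in $x'$. Integrating over that coordinate with Lemma 8(c) gives, uniformly over deterministic operators $O$,

$$
\mathbb E\langle u(x),Ou(x')\rangle^2=o(\gamma^2)\|O\|^2 .
\tag{6}
$$

Put $\psi=\kappa/\kappa_0$, $\chi=(A-1)\psi$ and $\psi_t=\psi+(1-t)\chi$. For a finite set of points $S$ and $t\in[0,1]$, let

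$$
R(S,t)=\Big(I-tP+\sum_{x\in S}\frac{u(x)\otimes u(x)}{w(x)}\Big)^{-1}.
$$

When $\lambda=0$, this means the limit as $w\downarrow0$. To $R=R(S,t)$ we attach the kernels

$$
h_R(x,x')=\langle u(x),Ru(x')\rangle,\qquad B_R(x,x')=N\!\int h_R(x,z)\psi_t(z)h_R(z,x')\,dz .
$$

For a cluster $Z$, we regard $h_R(x,Z)$ as a row vector, $h_R(Z,Z)$ as a $b\times b$ matrix, and $w(Z),\chi(Z)$ as diagonal matrices. The Woodbury identity gives

$$
\hat K(x,x')=N\sqrt{\kappa(x)\kappa(x')}\;h_{R(\mathcal T,1)}(x,x').
\tag{7}
$$

Apply Theorem 4 to each half of the clusters. Since $w\le1$, with probability tending to one,

$$
\|R(S,t)\|\le C\quad\text{for every } t \text{ and every $S$ containing one of the two halves.}
\tag{8}
$$

**Proposition 6.** *Let $\hat R=R(S,1)$, where $S$ consists of the first $n$ or the first $n-1$ clusters, and denote its kernels by $\hat h,\hat B$. For an independent cluster $Z$,*

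$$
\hat h(Z,Z)=\operatorname{diag}h(Z,Z)+o_{\mathbb P}(\gamma),\qquad \hat B(Z,Z)=\chi(Z)+o_{\mathbb P}(\gamma).
$$

*Proof.* **Step 1: the process.** Fix $\eta\in(0,1/4)$ and $\epsilon\in(0,1/2]$, with $\epsilon\le\inf w$ in the ridge case. Extend the design to an infinite i.i.d. sequence of clusters. Let these arrive in order at the times of an independent Poisson process of rate $n$ on $[0,1-\eta]$.

Let $S_t$ be the set of points accepted by time $t$. Put $R_t=R(S_t,t)$, with kernels $h_t,B_t$. An arriving cluster $Z$ is accepted if $w(Z)+h_t(Z,Z)\succeq\epsilon I$ just before its arrival. Set

$$
W=(w(Z)+h_t(Z,Z))^{-1}\ \text{ if $Z$ is accepted},\qquad W=0\ \text{ otherwise}.
$$

In the ridge case every cluster is accepted.

In Steps 1 and 2, constants may depend on $\eta$ and $\epsilon$. We have $\|R_t\|\le1/\eta$. Hence (5) gives, for $F\in\{h_t,B_t\}$ and every $x$,

$$
|F|\lesssim\gamma,\qquad N\!\int F(x,\cdot)^2\lesssim\gamma,\qquad N\!\int F(x,\cdot)^4\lesssim\nu\gamma^2 .
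\tag{9}
$$

**Step 2: drift and fluctuation.** Between arrivals, $\partial_tR_t=R_tPR_t$, so

$$
\partial_th_t(x,x')=n\,\mathbb E_Z[h_t(x,Z)h_t(Z,x')].
$$

An arrival changes $h_t(x,x')$ by $-h_t(x,Z)Wh_t(Z,x')$. It therefore changes $B_t(x,x)$ by

$$
-2h_t(x,Z)WB_t(Z,x)+h_t(x,Z)WB_t(Z,Z)Wh_t(Z,x).
$$

The drift is the time derivative plus $n$ times the mean jump. Using $\partial_t\psi_t=-\chi$, the drifts of $h_t(x,x)$ and $B_t(x,x)$ are

$$
n\,\mathbb E_Z\big[h_t(x,Z)(I-W)h_t(Z,x)\big]
$$

and

$$
n\,\mathbb E_Z\big[2h_t(x,Z)(I-W)B_t(Z,x)+h_t(x,Z)\{WB_t(Z,Z)W-\chi(Z)\}h_t(Z,x)\big].
$$

Define

$$
\delta_t(Z)=\|I-W\|+\gamma^{-1}\|WB_t(Z,Z)W-\chi(Z)\|,
$$

$$
\mathcal E_t(x)=\gamma^{-2}\,\mathbb E\big[(h_t(x,x)-h(x,x))^2+(B_t(x,x)-\chi(x))^2\big].
$$

By Cauchy–Schwarz and (9), each squared drift is at most $C\gamma n\,\mathbb E_Z[\delta_t^2|h_t(x,Z)|^2]$. Both jumps are at most $C(|h_t(x,Z)|^2+|B_t(x,Z)|^2)$ in absolute value. So the martingale parts have variance $O(\nu\gamma^2)$, by (9). Therefore

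$$
\mathcal E_t(x)\lesssim\mathcal E_0(x)+\nu+\int_0^t\frac n\gamma\,\mathbb E\big[\delta_s(Z)^2|h_s(x,Z)|^2\big]ds .
\tag{10}
$$

Whether or not $Z$ is accepted, $\|I-W\|\lesssim\|w(Z)+h_t(Z,Z)-I\|$. The off-diagonal entries of $h_t(Z,Z)$ and $B_t(Z,Z)$ are controlled by (6). The definition of an approximate solution now gives

$$
\mathbb E\delta_t^2\lesssim\int\mathcal E_t+o(1),\qquad\int\mathcal E_0=o(1).
$$

Integrate (10) over $x$, use (9), and apply Gronwall's inequality. We obtain $\int\mathcal E_t+\mathbb E\delta_t^2\to0$, uniformly in $t\le1-\eta$. A rejected cluster has $\delta_t\ge1$, so the number of rejections is $o_{\mathbb P}(n)$.

**Step 3: the remaining clusters.** Let $t=1-\eta$. Constants in this step do not depend on $\eta$. With probability tending to one, (8) holds and the number of arrivals lies in $[(1-2\eta)n,n-1]$. Let $\bar R$ use all arrived clusters at time $t$, and put $R'=R(S,t)$. The following three operators are positive.

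- $R_t-\bar R$ vanishes in the ridge case. Otherwise it has rank $o_{\mathbb P}(N)$ and norm at most $1/\eta$.
- $\bar R-R'$ has bounded norm and trace at most $C\eta\gamma N$. In the interpolating case this follows from its rank being at most $2\eta N$. In the ridge case it follows from the resolvent identity and $\|u\|^2/w\lesssim\gamma$.
- $\hat R-R'=\eta\hat RPR'$ has bounded norm and trace at most $C\eta\gamma N$.

Consequently

$$
\int\|(\hat R-R_t)u\|^2\le N^{-1}\|\hat R-R_t\|_{HS}^2\le(C\eta+o_{\mathbb P}(1))\gamma .
$$

Also $\|\hat Ru\|^2\lesssim\gamma$ and $|\psi_t-\psi|\lesssim\eta$. By Cauchy–Schwarz, the mean over $Z$ of $\|(\hat h-h_t)(Z,Z)\|+\|(\hat B-B_t)(Z,Z)\|$ is at most $(C\sqrt\eta+o_{\mathbb P}(1))\gamma$. Combine this with Step 2 and let $\eta\downarrow0$. ∎

### 5.4 Estimating the Variance Term

Let $\hat h_i,\hat B_i$ be the kernels at $t=1$ with cluster $Z_i$ left out. Put $W_i=(w(Z_i)+\hat h_i(Z_i,Z_i))^{-1}$. By (7) and the partitioned inverse formula, $\hat f_\lambda(x)$ gives the responses in $Z_i$ the weights

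$$
\psi(x)^{1/2}\,\hat h_i(x,Z_i)\,W_i\,\psi(Z_i)^{-1/2}.
$$

If $\Xi_i$ is the conditional covariance matrix of those responses, then

$$
\operatorname{Var}=\frac1N\sum_{i\le n}V_i,\qquad V_i=\operatorname{Tr}\big[W_i\hat B_i(Z_i,Z_i)W_i\,\psi(Z_i)^{-1/2}\Xi_i\psi(Z_i)^{-1/2}\big].
$$

Proposition 6 gives $W_i\to I$ in probability and

$$
V_i=\sum_{x\in Z_i}(A(x)-1)\sigma^2(x)+o_{\mathbb P}(\gamma).
$$

These remainders are identically distributed. For each $\epsilon'>0$, only a fraction $o_{\mathbb P}(1)$ of them therefore exceed $\epsilon'\gamma$.

To bound the exceptional terms, note that $V_i\lesssim\gamma\|W_i\|^2$ for all $i$ on the event (8). The matrix $W_i$ is a diagonal block of $N\kappa^{1/2}(\mathbf K+N\lambda)^{-1}\kappa^{1/2}$. Hence

$$
\sum_i\|W_i\|^4\lesssim\operatorname{Tr}\big[N\kappa_0(\mathbf K+N\lambda)^{-1}\big]^4=O_{\mathbb P}(N).
$$

The last bound is immediate in the ridge case, and is Proposition 10(b) otherwise. By Cauchy–Schwarz, the exceptional terms contribute $o_{\mathbb P}(\gamma)$. Chebyshev's inequality for the main terms now gives

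$$
\operatorname{Var}=\int(A-1)\sigma^2+o_{\mathbb P}(\gamma).
$$

By (4) and (2), $\int(A-1)\ge c\operatorname{Tr}P^2/N-o(\gamma)\gtrsim\gamma$. This proves the variance formula in Theorem 1.

Similarly, (7), (8) and Proposition 6 give

$$
\int\hat K(x,x)=N\int\kappa(x)h(x,x)+o_{\mathbb P}(N\kappa_0\gamma).
$$

Here $\int h(x,x)\asymp\gamma$, and $\kappa(x)h(x,x)=\kappa(x)-\lambda$ wherever the floor in (3) is inactive. With Lemma 9, this proves Theorem 2(2).

### 5.5 Estimating the Bias Term

Let $\mathcal S$ be the map from response vectors to estimates, so that $\operatorname{Bias}=\|\mathcal Sf^*-f^*\|_2$. Write $\|f\|_{(s)}^2=\|f\|_2^2+s\|f\|_{\mathcal H}^2$.

In the ridge case $\kappa/\lambda-1\lesssim\gamma$, and the normal equations give

$$
f_\kappa-f_\lambda=\Omega^{-1}\int(\kappa^{-1}-\lambda^{-1})g_\lambda K_x .
$$

The same identity holds with the roles of $\kappa$ and $\lambda$ exchanged. Hence

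$$
\|g-g_\lambda\|_{(\lambda)}\lesssim\gamma\min\{\|g\|_2,\|g_\lambda\|_2\}.
\tag{11}
$$

**The case $\gamma\to0$.** With $\hat T=N^{-1}\sum_{x\in\mathcal T}K_x\otimes K_x$,

$$
\mathcal Sf^*-f_\lambda=(\hat T+\lambda)^{-1}\xi,\qquad\xi=\frac1N\sum_{x\in\mathcal T}g_\lambda(x)K_x-\int g_\lambda K_x .
$$

By (2), $\mathbb E\|(T+\lambda)^{-1/2}\xi\|_{\mathcal H}^2\lesssim\gamma\|g_\lambda\|_2^2$. Theorem 4 then gives $\|\mathcal Sf^*-f_\lambda\|_2^2=O_{\mathbb P}(\gamma\|g_\lambda\|_2^2)$. Together with (11) and $A\to1$, this proves Theorems 1 and 2(1) in this case.

**Theorem 1 when $\gamma\asymp1$.** Here $\lambda\lesssim\lambda_c$ and the variance has order one. Put $f_0=f_{\lambda_c}$. Assumption 4 gives

$$
\|f^*-f_0\|_2^2+\lambda_c\|f_0\|_{\mathcal H}^2\lesssim\lambda_c^{s_0}.
$$

Since $f_\kappa$ minimizes $\int(f-f^*)^2/\kappa+\|f\|_{\mathcal H}^2$, we get $\int Ag^2\to0$.

For $z=\mathcal Sf_0-f_0$, we have $\|z\|_{\mathcal H}\le\|f_0\|_{\mathcal H}$ and $\|z\|_N^2\le\lambda\|f_0\|_{\mathcal H}^2$. For $z'=\mathcal S(f^*-f_0)$, we have $\|z'\|_N\le\|f^*-f_0\|_N$ and

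$$
\lambda_c\|z'\|_{\mathcal H}^2\le N\lambda_c\|(\mathbf K+N\lambda)^{-1}\|\,\|f^*-f_0\|_N^2\le L^C\|f^*-f_0\|_N^2 .
$$

In the interpolating case the last step uses Proposition 10(a). Applying Theorem 4 to $z$ and $z'$ gives $\operatorname{Bias}^2=O_{\mathbb P}(L^C\lambda_c^{s_0})=o_{\mathbb P}(1)$. This completes the proof of Theorem 1.

**Theorem 2(1) when $\gamma\asymp1$.** Normalize $\|g\|_2=1$. By (11) and Lemma 8(a), $\|g\|_4^4=o(N)$. We use the process of Section 5.3, with constants depending on $\eta$ until the last paragraph. Now $b=1$, no point is rejected, $w(x)+h(x,x)=1$, and $\mathcal E_0\equiv0$.

Let $f^{(t)}$ minimize

$$
\frac1{N\lambda}\sum_{x\in S_t}(f-f^*)^2(x)+(1-t)\int\frac{(f-f^*)^2}\kappa+\|f\|_{\mathcal H}^2 ,
$$

and put $\zeta_t=(f^{(t)}-f^*)/\sqrt\psi$. Let $H_t$ be the integral operator with kernel $Nh_t$. The normal equations give $\partial_t\zeta_t=H_t\zeta_t$ between arrivals, and the jump $-h_t(\cdot,y)W(y)\zeta_t(y)$ at an arrival $y$. They also give

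$$
\zeta_t-\zeta_0=tH_t\zeta_0-\sum_{x\in S_t}h_t(\cdot,x)\frac{\zeta_0(x)}{w(x)} .
$$

For $R=R(S,t)$ and any numbers $c_x$, the inequality $\sum_Su\otimes u/w\preceq R^{-1}$ implies

$$
\Big\|R\sum_{x\in S}\frac{c_xu(x)}{w(x)}\Big\|^2\le\|R\|\sum_{x\in S}\frac{c_x^2}{w(x)} .
\tag{12}
$$

With (5), this yields $\mathbb E\|\zeta_t\|_2^4\lesssim1$ and $\mathbb E\|\zeta_t\|_4^4\lesssim\|g\|_4^4+\nu N=o(N)$.

We next show that $\zeta_t$ does not concentrate where $\delta_t$ is large. For a Poisson process of intensity $\mu$, let $D_y$ be the change caused by adding a point at $y$. For square-integrable $G,G'$ with square-integrable differences,

$$
\operatorname{Cov}(G,G')=\int_0^1\!\!\int\mathbb E\big[D_yG\cdot(D_yG')^{(p)}\big]\,\mu(dy)\,dp .
$$

The superscript denotes evaluation on a copy of the process that keeps each point with probability $p$ and adds an independent process of intensity $(1-p)\mu$ (Last and Penrose, 2017, Chapter 20).

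Let $F$ be either $\zeta_t$ or $\sqrt N h_t(z,\cdot)$ for a fixed $z$. In both cases $D_yF(x)=-h_t(x,y)W(y)F(y)$. Hence

$$
|D_y\{F(x)^2\}|\lesssim|h_t(x,y)|\{F(x)^2+F(y)^2\},\qquad|D_y\{\delta_t(x)^2\}|\lesssim h_t(x,y)^2+B_t(x,y)^2 .
$$

The bounds (9) hold for every configuration. So $N\int|h_t|\,(h_t^2+B_t^2)^{(p)}\lesssim\sqrt\nu$, whichever of the two variables is integrated. It follows that

$$
\mathbb E\int\delta_t^2F^2\le\Big(\sup_x\mathbb E\delta_t(x)^2+C\sqrt\nu\Big)\mathbb E\|F\|_2^2 .
\tag{13}
$$

Use (13) with $F=\sqrt Nh_t(z,\cdot)$ in (10), and note that $\mathbb E\delta_t(x)^2\lesssim\mathcal E_t(x)$. Gronwall's inequality gives $\sup_x\mathcal E_t(x)\lesssim\sqrt\nu$. Then (13) with $F=\zeta_t$ gives $\mathbb E\int\delta_t^2\zeta_t^2\to0$, uniformly in $t\le1-\eta$.

Now consider $Q_t=\int\psi_t\zeta_t^2$, which starts at $Q_0=\int Ag^2$. Its drift is

$$
2\int\psi_t\zeta_t\,H_t[(1-W)\zeta_t]+\int\{W(x)^2B_t(x,x)-\chi(x)\}\zeta_t(x)^2 .
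$$

This is at most $C\|\zeta_t\|_2\|\delta_t\zeta_t\|_2$ in absolute value, so it tends to zero in mean. The jump of $Q_t$ at an arrival $y$ is

$$
N^{-1}\big\{-2(H_t\psi_t\zeta_t)(y)W(y)\zeta_t(y)+W(y)^2B_t(y,y)\zeta_t(y)^2\big\}.
$$

By (5), $\|H_tF\|_4^4\lesssim\nu N\|F\|_2^4$. The martingale part thus has variance at most

$$
C\sup_t\mathbb E\big[\nu\|\zeta_t\|_2^4+N^{-1}\|\zeta_t\|_4^4\big]=o(1).
$$

Therefore $Q_{1-\eta}=\int Ag^2+o_{\mathbb P}(1)$.

Finally take $t=1-\eta$. Let $\hat\zeta=(\mathcal Sf^*-f^*)/\sqrt\psi$, and let $\hat H$ have kernel $N\hat h$ for the full design. On the event of Step 3, the normal equations give

$$
\hat\zeta-\zeta_t=\eta\hat H\zeta_t-\sum_{x\in\mathcal T\setminus S_t}\hat h(\cdot,x)\frac{\zeta_t(x)}{w(x)} .
$$

There are at most $2\eta N$ points in this sum, and their locations are independent of $\zeta_t$. By (8), (12) and Markov's inequality, $\|\hat\zeta-\zeta_t\|_2^2=O_{\mathbb P}(\eta)$, with constants independent of $\eta$. Since $\operatorname{Bias}^2=\int\psi\hat\zeta^2$ and $|\psi_t-\psi|\lesssim\eta$, letting $\eta\downarrow0$ completes the proof. ∎

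## 6 Conclusion

For tensor-product kernels in fixed dimension, the error of KRR has a deterministic equivalent down to interpolation. It agrees with the Gaussian prediction when the eigenfunctions are equidistributed. The property responsible for this also makes independent sampling order-optimal.

Three questions remain. We keep $m$ fixed, so interpolation with growing $m$ is not covered. We give no rate for the $o_{\mathbb P}(1)$ terms, and the small parameter in the proof is only logarithmic in $N$. Finally, for noiseless data and $\lambda=o(\lambda_c)$, we obtain the worst-case order and the average-case constant, but not the constant for an individual target.

## Appendix A. Concentration Inequalities

**Lemma 7.** *Let $\Pi$ be a Poisson process with finite intensity $\mu$. Let $u$ take values in a separable Hilbert space, with $\|u\|^2\le1/200$ and $P=\int u\otimes u\,d\mu\preceq I$. Suppose that*

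$$
\int\langle u(x),v\rangle^2\langle u(x),u(y)\rangle^2\,\mu(dx)\le\nu^2\|v\|^2\qquad\text{for all } y,v.
\tag{14}
$$

*Put $M=I-P+\sum_{x\in\Pi}u(x)\otimes u(x)$. For every positive integer $d\le1/(2000\nu)$,*

$$
\mathbb P\big(M\not\succeq\tfrac16I\big)\le4e^{-d/6}\operatorname{Tr}P .
$$

*Proof.* We use the chaos expansion and the Mecke equation (Last and Penrose, 2017, Chapters 4 and 18). For a vector-valued functional $\Psi$ of $\Pi$ and $S=(x_1,\dots,x_j)$, put $\phi(S)=\mathbb ED_{x_1}\cdots D_{x_j}\Psi$. With $\int dS=\sum_{j\ge0}\frac1{j!}\int d\mu^j$, the chaos isometry reads

$$
\mathbb E\langle\Psi,\Psi'\rangle=\int\langle\phi(S),\phi'(S)\rangle\,dS .
$$

The Mecke equation reads $\mathbb E\sum_{x\in\Pi}G(x,\Pi)=\int\mathbb EG(x,\Pi+x)\mu(dx)$. The functional $\Psi(\Pi+x)$ has coefficients $\phi(S)+\phi(S+x)$. For functionals bounded by a polynomial in the number of points, we therefore have

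$$
\mathbb E\sum_{x\in\Pi}\langle u(x),\Psi\rangle\langle u(x),\Psi'\rangle
=\iint(\alpha_0+\alpha_1)(\alpha_0'+\alpha_1')\,\mu(dx)\,dS .
\tag{15}
$$

Here $\alpha_0=\langle u(x),\phi(S)\rangle$ and $\alpha_1=\langle u(x),\phi(S+x)\rangle$, and the primed quantities are formed from $\Psi'$.

**Step 1: $M$ is bounded below on low chaos orders.** Call $x$ *good for $S$* if $\sum_{y\in S}|\langle u(x),u(y)\rangle|\le1/200$. If $|S|<d$, Markov's inequality and (14) give

$$
\int_{x\text{ not good}}\alpha_0^2\,\mu(dx)\le(200d\nu)^2\|\phi(S)\|^2\le\tfrac1{100}\|\phi(S)\|^2 .
$$

For any $S$, consider the points $x\in S$ that are good for $S-x$. Their Gram matrix has absolute row sums at most $1/100$, and hence norm at most $1/100$. Therefore

$$
\iint_{x\text{ good for }S}\alpha_1^2\,\mu(dx)\,dS=\int\sum_{\substack{x\in S\\ x\text{ good for }S-x}}\langle u(x),\phi(S)\rangle^2\,dS\le\tfrac1{100}\mathbb E\|\Psi\|^2 .
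$$

Take $\Psi'=\Psi$ in (15), keep only the pairs with $|S|<d$ and $x$ good, and use $(\alpha_0+\alpha_1)^2\ge\frac12\alpha_0^2-\alpha_1^2$. Adding the contribution of $I-P\succeq0$ gives

$$
\mathbb E\langle\Psi,M\Psi\rangle\ge\tfrac13\mathbb E\|\Psi\|^2-\tfrac12\int_{|S|\ge d}\|\phi(S)\|^2\,dS .
\tag{16}
$$

**Step 2: the semigroup stays in low chaos orders.** Fix a deterministic unit vector $v$, and let $\Psi_t=e^{-tM}v$, with coefficients $\phi_t$. Put

$$
Y(t)=\int2^{|S|\wedge d}\|\phi_t(S)\|^2\,dS,\qquad Y(0)=1 .
$$

Then $\dot Y=-2\mathbb E\langle\Psi_t',M\Psi_t\rangle$, where $\Psi_t'$ has coefficients $2^{|S|\wedge d}\phi_t(S)$. The functional $\Psi_t'$ differs from $2^d\Psi_t$ by finitely many multiple integrals of bounded kernels, so (15) applies.

The integrand in (15) is a square when $|S|\ge d$. When $|S|<d$, it equals

$$
2^{|S|}(\alpha_0+\alpha_1)(\alpha_0+2\alpha_1)\ge-2^{|S|}\alpha_0^2/8 .
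$$

The contribution of $I-P$ is nonnegative, and $\int\alpha_0^2\,d\mu\le\|\phi_t(S)\|^2$. Hence $\dot Y\le Y/4$, and

$$
\int_{|S|\ge d}\|\phi_t(S)\|^2dS\le2^{-d}e^{t/4}.
$$

**Step 3: conclusion.** By (16), the function $y(t)=\mathbb E\|\Psi_t\|^2$ satisfies $\dot y\le-\frac23y+2^{-d}e^{t/4}$. Thus $y(d/2)\le3e^{-d/3}$. Since $v$ was arbitrary, $\mathbb Ee^{-dM}\preceq3e^{-d/3}I$.

The operator $M-I$ is compact. If $M\not\succeq\frac16I$, then $M$ has a unit eigenvector $v$ with eigenvalue below $1/6$. Since $M\succeq I-P$, it satisfies $\langle v,Pv\rangle\ge5/6$. Therefore $\operatorname{Tr}(Pe^{-dM})\ge\frac56e^{-d/6}$. Markov's inequality finishes the proof. ∎

Appendix C uses a consequence of the noncommutative Rosenthal inequality (Junge and Xu, 2003). For independent Hilbert-space vectors $z_i$ and an integer $q\ge1$,

$$
\mathbb E\operatorname{Tr}\Big(\sum_iz_i\otimes z_i\Big)^q\le C_q\Big\{\operatorname{Tr}\Big(\sum_i\mathbb E\,z_i\otimes z_i\Big)^q+\sum_i\mathbb E\|z_i\|^{2q}\Big\}.
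\tag{R}
$$

It follows by applying that inequality to the matrix with columns $\pm z_i$, with independent random signs.

## Appendix B. Regular RKHS

**Lemma 8.** *Suppose Assumptions 1 and 2 hold. Let $f\in\mathcal H_k^{\otimes r}$ and $0<s<1/2$, and put $G_y=\sum_{\mathbf j}\frac{\Lambda_{\mathbf j}}{\Lambda_{\mathbf j}+s}e_{\mathbf j}(y)e_{\mathbf j}$. Then:*

*(a) $\|f\|_4^4\lesssim s^{-1/\beta}\|f\|_{(s)}^4$;*

*(b) $\sup_y\int f^2G_y^2\lesssim s^{-2/\beta}\|f\|_{(s)}^2$;*

*(c) $\sup_{x_1,\dots,x_{r-1}}\int f(x)^2\rho(dx_r)\lesssim s^{-1/\beta}\log^{r-2}(1/s)\,\|f\|_{(s)}^2$.*

*Proof.* For $\mathbf l\in\mathbb N_0^r$, let $f_{\mathbf l}$ be the projection of $f$ onto the $e_{\mathbf j}$ with $\lambda_{j_a}/\lambda_1\in(2^{-\beta(l_a+1)},2^{-\beta l_a}]$ for all $a$. Put $c_{\mathbf l}(f)=2^{|\mathbf l|/4}\|f_{\mathbf l}\|_2$, where $|\mathbf l|=\sum_al_a$.

Let $E$ be a set of coordinates. By Assumption 2 and Cauchy–Schwarz, $|f_{\mathbf l}(x)|$ is at most $C\prod_{a\in E}2^{l_a/2}$ times its $L^2$ norm in the coordinates of $E$.

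Consider four such blocks $F_1,\dots,F_4$, with indices $\mathbf l^1,\dots,\mathbf l^4$. In each coordinate, apply the preceding bound to the two blocks with the smallest indices. Each variable then remains in exactly two factors, and Cauchy–Schwarz applies one variable at a time. For $l_{(1)}\le\dots\le l_{(4)}$ we have

$$
\tfrac12(l_{(1)}+l_{(2)})\le\tfrac14\sum_il_{(i)}-\tfrac14(l_{(4)}-l_{(1)}).
$$

Hence

$$
\int|F_1F_2F_3F_4|\lesssim2^{-\frac14\sum_a(\max_il_a^i-\min_il_a^i)}\prod_i2^{|\mathbf l^i|/4}\|F_i\|_2 .
$$

The first factor has a bounded sum over any three of the indices. Summing over blocks gives the first inequality below, and taking $G=f$ gives the second:

$$
\|fG\|_2\lesssim\|c(f)\|_{\ell^2}\|c(G)\|_{\ell^\infty},
\qquad
\|f\|_4^2\lesssim\|c(f)\|_{\ell^2}^2\asymp\sum_{\mathbf j}\Lambda_{\mathbf j}^{-1/(2\beta)}\langle f,e_{\mathbf j}\rangle_{L^2}^2 .
\tag{17}
$$

Since $\Lambda^{-1/(2\beta)}\le s^{-1/(2\beta)}(1+s/\Lambda)$, we have $\|c(f)\|_{\ell^2}^2\lesssim s^{-1/(2\beta)}\|f\|_{(s)}^2$. This proves (a). For (b), Assumption 2 gives

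$$
c_{\mathbf l}(G_y)\lesssim2^{3|\mathbf l|/4}\min\{1,2^{-\beta|\mathbf l|}/s\}\lesssim s^{-3/(4\beta)} .
$$

For (c), write $f=\sum_jF_j\otimes e_j$, so that the integral equals $\sum_jF_j(x_1,\dots,x_{r-1})^2$. We have $\sum_j\|F_j\|_{(s/\lambda_1)}^2\le\|f\|_{(s)}^2$. Now apply (2) with $r-1$ factors, using $\mathcal N_1(s;x)=\sup_FF(x)^2/\|F\|_{(s)}^2$. ∎

**Lemma 9.** *Under the kernel assumptions of Theorem 1, equation (3) has a smallest solution, and (4) has a unique bounded solution. They form an approximate solution in the sense of Section 5.3. The floor in (3) is inactive in the ridge case, and otherwise is active on a set of measure $o(1)$.*

*Proof.* The right side of (3) is increasing in $\kappa$. At a constant $s$ it equals $\max\{\kappa_0,\lambda+s\mathcal N_1(s;x)/N\}$. By (2), this is at most $s$ when $s=C\kappa_0$ with $C$ large. Iteration from $\kappa_0$ therefore increases to the smallest solution, and $\kappa_0\le\kappa\le C\kappa_0$.

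The floor is inactive if $\lambda=\kappa_0$ or $\mathcal N_1(\kappa_0;x)\ge N$. Proposition 10(c) gives the claim about its measure. We always have $w(x)+h(x,x)\le1$, with equality where the floor is inactive.

For $D\ge1$, the spectral theorem gives $I\preceq\{P+D(I-P)\}^{-1}+D(I-P)$. For a large constant $D$,

$$
\langle u(x),\{P+D(I-P)\}^{-1}u(x)\rangle\le C\mathcal N_1(D\kappa_0;x)/N\le\tfrac12 .
$$

Therefore

$$
N\!\int h(x,\cdot)^2=\langle u(x),Pu(x)\rangle\le\Big(1-\frac1D\Big)h(x,x)+\frac1{2D}.
\tag{18}
$$

The operator with kernel $Nh^2$ thus has $L^\infty$ norm at most $\min\{C\gamma,1-1/(2D)\}$. Its Neumann series, applied to $\kappa$, gives $\kappa A$ and the bound $0\le A-1\lesssim\gamma$. ∎

## Appendix C. Trace Bounds for the Inverse Gram Matrix

**Proposition 10.** *Suppose Assumptions 1–3 hold.*

*(a) With probability tending to one, $\mathbf K\succeq N\lambda_cL^{-C}I$.*

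*(b) $\operatorname{Tr}(N\lambda_c\mathbf K^{-1})^4=O_{\mathbb P}(N)$.*

*(c) If $c_0$ is small, then $\mathcal N_1(c_0\lambda_c;x)\ge N$ for large $N$ and all $x$ at distance more than $N^{-1/(4r)}$ from the boundary.*

It suffices to treat Model M, since the kernel of Model R dominates that of Model M with $m=r$. Fix an even $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$, $\hat\varphi\ge0$ and $\varphi(0)=1$. Put

$$
\|f\|_{\mathrm{mix},q}^2=\int_{\mathbb R^r}\prod_a(1+|\xi_a|)^{2q}|\hat f(\xi)|^2d\xi .
$$

Tensorizing Assumption 3 gives $\|f\|_{\mathcal H_k^{\otimes r}}\lesssim\|f\|_{\mathrm{mix},\beta/2}$ for finite sums of products of functions in $C_c^\infty(0,1)$.

### C.1 The Smallest Eigenvalue

We first isolate every design point in a box of volume comparable to $v=N^{-1}L^{-r-1}$.

Fix a design point $x=(t_1,\dots,t_r)$ and condition on the locations of its curve. Let $4d_a$ be the distance from $t_a$ to the set consisting of $0$, $1$ and the other $m-r$ locations. Put $v'=v/(d_3\cdots d_r)$ and

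$$
d_1'=\begin{cases}d_1,&|t_1-t_2|>2\sqrt{v'},\\ \min\{d_1,\sqrt{v'}\},&\text{otherwise.}\end{cases}
$$

Let $j$ be the largest integer with $2^jv'/d_2\le d_1'$. For $0\le l\le j$, let $Q_l$ be the box centered at $x$ with half-widths $(2^lv'/d_2,\ 2^{-l}d_2,\ d_3,\dots,d_r)$.

Say that another curve *hits* a box if some ordered $r$-tuple of its distinct locations lies in the box. The probability of this is at most a constant times the volume. We claim that, for $l\le l'$,

$$
\mathbb P(\text{a given other curve hits both }Q_l\text{ and }Q_{l'})\lesssim2^{l-l'}v .
\tag{19}
$$

Let $I_1,\dots,I_r$ be the sides of $Q_l$, the first two having half-widths $\delta_1,\delta_2$. Use primes for $Q_{l'}$. Then $2^{l-l'}v=\delta_1\delta_2'd_3\cdots d_r$. Take tuples $y\in Q_l$ and $y'\in Q_{l'}$ from the other curve. In each case below, that curve hits a box of volume $O(2^{l-l'}v)$ from a fixed list of bounded length.

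- If $y_2'\notin\{y_1,y_3,\dots,y_r\}$, it hits $I_1\times I_2'\times I_3\times\dots\times I_r$.
- If $y_2'=y_a$ with $a\ge3$, then $|t_2-t_a|\le d_2+d_a$, which forces $d_2\le2d_a$. The curve hits $Q_l$ with $I_a$ replaced by $I_2'$.
- If $y_2'=y_1$ and $\delta_1'\le\delta_2'$, it hits $I_1'\times I_1\times I_3\times\dots\times I_r$.
- If $y_2'=y_1$ and $\delta_2\le\delta_1$, it hits $I_2'\times I_2\times I_3\times\dots\times I_r$.

In the only remaining case, $y_2'=y_1$ and $\delta_1,\delta_2'<\sqrt{v'}<\delta_1'$. Then $|t_1-t_2|<2\sqrt{v'}$, which contradicts $\delta_1'\le d_1'$. This proves (19).

Suppose every $Q_l$ is hit. Choose a curve hitting $Q_0$, pass to the last box it hits, and repeat from the next box. This partitions $\{0,\dots,j\}$ into intervals, each with both endpoints hit by one curve, and the curves are distinct. Since $j\lesssim L$ and $nv\le1/L$, the probability is at most

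$$
\sum_{p\ge1}\binom j{p-1}(Cnv)^p\,2^{p-j-1}\lesssim2^{-j}\lesssim\frac v{d_1'd_2\cdots d_r}.
$$

If $j<0$, there is no box, and this bound on the probability of failure holds trivially.

Given the other $m-r$ locations, the $t_a$ are independent and the $d_a$ have bounded densities. Thus $\mathbb P(\min_ad_a<v)\lesssim v$. Moreover

$$
1/d_1'\le1/d_1+\mathbf 1\{|t_1-t_2|\le2\sqrt{v'}\}/\sqrt{v'} .
$$

Integrating first in $t_1$ and then in the other variables bounds the failure probability by $CvL^r=o(1/N)$. With probability tending to one, every design point therefore has a box that no other curve hits.

These boxes overlap at most $CL^r$ times. Indeed, if the box of $x$ contains $z$, then $x$ lies in one of $O(L^{r-1})$ dyadic boxes determined by $z$, each of volume comparable to $v$. A given dyadic box is hit by more than $L$ curves with probability at most $(Cnv)^L$. There are only $O(L^{r-1}/v)$ such dyadic boxes in total.

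Let $f_x$ be the product of copies of $\varphi$ scaled to the box of $x$. Then $\sum_\pi f_x\circ\pi$ is at least one at $x$ and vanishes at every other design point. Any $y\in\mathbb R^N$ is thus interpolated by $\sum_\pi f\circ\pi$, where $f=\sum_xc_xf_x$ and $|c_x|\le|y_x|$. The overlap bound gives

$$
\|f\|_{\mathrm{mix},q}^2\lesssim L^rv^{1-2q}|y|^2
$$

for integers $q\ge0$. Hölder's inequality extends this to $q=\beta/2$. Hence $y^\top\mathbf K^{-1}y\lesssim L^rv^{1-\beta}|y|^2$, which proves (a).

### C.2 The Number of Small Eigenvalues

For an integer $\ell$ with $N^{1/2}\le2^\ell\le N^2$, let

$$
\mathcal L=\{\mathbf l\in\mathbb N^r:|\mathbf l|=\ell,\ \min_al_a\ge\ell/(2r)\},\qquad J=|\mathcal L|\asymp L^{r-1},
$$

$$
\omega(z)=\frac1J\sum_{\mathbf l\in\mathcal L}\prod_a\varphi(2^{l_a}z_a).
$$

Then $\omega(0)=1$, and $\omega$ is supported in $|z|_\infty<N^{-1/(4r)}$. For integers $p\ge1$, with Lebesgue integrals,

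$$
\int\omega^p\lesssim\frac{J^{1-p}}{2^\ell},\qquad
\int\hat\omega^p\lesssim(2^\ell J)^{1-p},\qquad
0\le\hat\omega(\xi)\lesssim\frac{2^{\ell(\beta-1)}}J\prod_a(1+|\xi_a|)^{-\beta}.
\tag{20}
$$

For the first two bounds, expand the power and integrate the narrowest factor in each coordinate. The terms decay geometrically in $\max_i|\mathbf l^i-\mathbf l^1|_\infty$. The third follows from $\sup_\xi\sum_{l\ge0}\{2^{-l}(1+|\xi|)\}^\beta\hat\varphi(2^{-l}\xi)<\infty$.

Put $\mathbf M_{xx'}=\sum_\pi\omega(x-\pi x')$. Let the vector $\alpha$ be supported on points at distance more than $N^{-1/(4r)}$ from the boundary, and set $f=\sum_x\alpha_x\sum_\pi\omega(\cdot-\pi x)$. The third bound in (20) and Plancherel's identity give

$$
\|f\|_{\mathcal H}^2\lesssim2^{\ell(\beta-1)}J^{-1}\alpha^\top\mathbf M\alpha .
\tag{21}
$$

For a single point $x$ and $2^\ell\asymp s^{-1/\beta}$, this function has $f(x)\ge1$ and $\|f\|_{(s)}^2\lesssim(2^\ell J)^{-1}$. Taking $s=c_0\lambda_c$ gives $\mathcal N_1(s;x)\ge c\,c_0^{-1/\beta}N$, with $c$ independent of $c_0$. This proves (c).

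For (b), let $\theta=N/(2^\ell J)$ and suppose $\theta\le1$. We have

$$
\alpha^\top\mathbf M\alpha=\sum_x\alpha_xf(x)\le\|f\|_{\mathcal H}(\alpha^\top\mathbf K\alpha)^{1/2}.
$$

With (21), this gives

$$
\alpha^\top\mathbf K\alpha\gtrsim N\lambda_c\,\theta^{\beta-1}\,\alpha^\top\mathbf M\alpha .
\tag{22}
$$

Discard each curve that has a location within $N^{-1/(4r)}$ of the boundary or of another of its locations. This removes an expected fraction $O(N^{-1/(4r)})$ of the points. On the remaining points, $\mathbf M=I+\mathbf M^\circ$, where $\mathbf M^\circ$ contains the entries between different curves.

We bound $\mathbb E\operatorname{Tr}(\mathbf M^\circ)^{2q}$ on the full design, which also bounds it on any principal submatrix. The matrix $\mathbf M^\circ$ is a sum of boundedly many matrices $(\omega(x_i-x'_{i'})\mathbf 1_{i\ne i'})$, where $x_i,x_i'$ are ordered tuples from curve $i$. Each of these is four times the average of one off-diagonal block over a random bipartition of the curves. By convexity, it suffices to treat $\mathbf X=(\omega(x_i-y_j))$, with two independent samples of size at most $n$ from $\rho^{\otimes r}$.

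Apply (R) to the columns, conditionally on the $x_i$. With $\omega_i=\omega(x_i-\cdot)\in L^2(\rho^{\otimes r})$, this gives

$$
\mathbb E\operatorname{Tr}(\mathbf X\mathbf X^\top)^q\lesssim\mathbb E\operatorname{Tr}\Big(n\sum_i\omega_i\otimes\omega_i\Big)^q+n\,\mathbb E\Big(\sum_i\omega(x_i-y_1)^2\Big)^q .
$$

Apply (R) again to both terms. Since $\omega\ge0$ and the density is bounded, the integral operator with kernel $\omega(x-y)$ has $2q$-th power of trace at most $C\int\hat\omega^{2q}$. By (20),

$$
\mathbb E\operatorname{Tr}(\mathbf M^\circ)^{2q}\lesssim n^{2q}\!\int\hat\omega^{2q}+n\Big(n\!\int\omega^2\Big)^q+n^2\!\int\omega^{2q}\lesssim N(\theta^q+J^{2-2q}).
$$

At most $4^q\operatorname{Tr}(\mathbf M^\circ)^{2q}$ eigenvalues of $I+\mathbf M^\circ$ lie below $1/2$. Combine this with (22) and the min–max principle, and vary $\ell$ and $q$. For every $p$ and $1\le t\le L^C$, the expected fraction of eigenvalues of $\mathbf K$ below $N\lambda_c/t$ is then at most $C_p(t^{-p}+L^{-p})$.

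Integrate this bound against $4t^3\,dt$ over $[1,L^C]$, with $p$ large. Part (a) excludes larger $t$ with probability tending to one. This proves (b). ∎

## Appendix D. Omitted Proofs

**Proof of Corollary 3.** We first show that, for $p=1,2$ and $s\to0$,

$$
\|\mathcal N_p(s;\cdot)-\mathcal N_p(s)\|_2=o(\mathcal N_1(s)).
\tag{23}
$$

By the uniform bound in (2), it is enough to prove this in $L^1$.

For a decreasing summable sequence $c_j\ge0$ and any $\epsilon>0$, Abel summation gives

$$
\Big\|\sum_jc_j(e_j^2-1)\Big\|_1\le\epsilon\sum_jc_j+C_\epsilon c_1 .
$$

Apply this in each coordinate in turn. In Model R the total error is at most $r\epsilon\mathcal N_1(s)+C_\epsilon s^{-1/\beta}\log^{r-2}(1/s)$, which proves (23).

In Model M we must also bound $\sum_{\mathbf j}\{\Lambda_{\mathbf j}/(\Lambda_{\mathbf j}+s)\}^pe_{\mathbf j}(x)e_{\mathbf j}(\pi x)$ for $\pi\ne\mathrm{id}$. Use the Mellin formula

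$$
\Big(\frac\Lambda{\Lambda+s}\Big)^p=\frac1{2\pi}\int_{\mathbb R}\Big(\frac\Lambda s\Big)^{\omega}\,\frac{\Gamma(\omega)\Gamma(p-\omega)}{\Gamma(p)}\,d\xi,\qquad \omega=\frac1\beta+\frac1{\log(1/s)}+i\xi .
$$

It expresses the sum as an absolutely convergent integral of products $s^{-\omega}\prod_ak_\omega(x_a,x_{\pi(a)})$, where $k_\omega=\sum_j\lambda_j^\omega\, e_j\otimes e_j$. Assumptions 1 and 2 give $\|k_\omega\|_\infty\lesssim\log(1/s)$ and $\|k_\omega\|_{L^2(\rho^{\otimes2})}\lesssim1$. At least two indices are moved by $\pi$. Applying Cauchy–Schwarz to those two factors bounds the $L^1$ norm by $Cs^{-1/\beta}\log^{r-2}(1/s)$. This proves (23) in Model M.

Now take $\kappa\equiv\kappa_*$ and $A\equiv1/(1-\gamma_2)$. By (2), $\kappa_*\asymp\kappa_0$. For this choice,

$$
h(x,x)=\mathcal N_1(\kappa_*;x)/N,\qquad N\!\int h(x,\cdot)^2=\mathcal N_2(\kappa_*;x)/N .
$$

The derivation of (18) uses only $\kappa\asymp\kappa_0$. Integrating (18) shows that $1-\gamma_2$ is bounded away from zero. By (23), the constant pair is an approximate solution. Section 5.4 and the first two cases of Section 5.5 apply to it and give (1).

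Suppose finally that $j^\beta\lambda_j$ converges. The number of $\mathbf j$ with $j_1\cdots j_r\le y$ is asymptotic to $y\log^{r-1}y/(r-1)!$. Tuples with a bounded or repeated index form a vanishing fraction of these. In both models, the number $\mathcal C(s)$ of eigenvalues of $T$ above $s$ is therefore asymptotic to a constant times $s^{-1/\beta}\log^{r-1}(1/s)$. Integration by parts and dominated convergence give

$$
\mathcal N_p(s)\sim\mathcal C(s)\int_0^\infty(1+y^\beta)^{-p}dy=\mathcal C(s)\,\frac{\Gamma(1+1/\beta)\Gamma(p-1/\beta)}{\Gamma(p)} .
$$

Thus $\mathcal N_2/\mathcal N_1\to1-1/\beta$. Put $\gamma_1=\mathcal N_1(\kappa_*)/N$. Then $\gamma_1\sim(\kappa_N/\kappa_*)^{1/\beta}$ and $1-\gamma_1=\lambda/\kappa_*$, so $\gamma_1\to z$. The bias term in (1) tends to zero, and $\gamma_2\to(1-1/\beta)z$. This gives the stated limit. ∎
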